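\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}^+(2,\bR)}
\newcommand{\irr}{\mathrm{irr}}

\title[On the converse of Kra's theorem]{A short proof of the converse of Kra's theorem in low genus and for generic disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apisa, Aygun, Novikov and Zimmer proved the converse of Kra's theorem in genus zero, in genus one away from the ornithorynque, and almost everywhere in all but five families of components of strata. We give a shorter proof of all three results and remove one of the five exceptions. The proof works with one-cylinder surfaces, and the obstruction to a retraction comes from the Picard--Lefschetz formula.
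\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cT_{g,n}$ denote the Teichm\"uller space of genus $g$ surfaces with $n$ punctures, and let $Q\cT_{g,n}$ be its cotangent bundle. A point of $Q\cT_{g,n}$ is a surface $X$ together with a quadratic differential $q$ that is holomorphic apart from possible simple poles at the punctures. The orders $\kappa$ of the zeros and poles divide the nonzero differentials into strata $\cQ(\kappa)$, on which $\GL$ acts. The orbit of $q$ projects to a \emph{Teichm\"uller disk} $\tau\colon\bH\to\cT_{g,n}$. We write $\cR$ for the set of those $q$ whose disk is a \emph{holomorphic retract}, meaning that $\tau$ has a holomorphic left inverse.

Call a zero of $q$ \emph{unmarked} if it is not a puncture. Kra \cite{Kra} proved that a differential with no unmarked odd zero belongs to $\cR$; see also McMullen \cite[Theorem 4.1]{Mc}. Markovic \cite{Mar} found the first differentials outside $\cR$. It follows that the Carath\'eodory and Teichm\"uller metrics differ, since they agree on a disk exactly when the disk is a retract. Gekhtman--Markovic \cite{GM} conjectured the converse of Kra's theorem and proved it for $\cT_{0,5}$, and Lin--Su \cite{LS} proved it for $\cT_{0,6}$. Our purpose is to simplify the proofs of the following three theorems of Apisa--Aygun--Novikov--Zimmer \cite{AANZ}.

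\begin{thm}\label{T:Zero}
In genus zero, no differential in $\cR$ has an unmarked odd zero.
\end{thm}

An \emph{ornithorynque} (see Forni--Matheus \cite{FM}) is a cyclic triple cover of a surface in $\cQ(-1^4)$ that is branched over exactly three of the poles. It lies in $\cQ(1^3,-1^3)$.

\begin{thm}\label{T:One}
In genus one, a differential in $\cR$ with an unmarked odd zero becomes an ornithorynque when its punctures of order zero are forgotten.
\end{thm}

\begin{thm}\label{T:Generic}
Let $\cC$ be a component of a stratum in $Q\cT_{g,n}$ whose differentials have an unmarked odd zero. Suppose that, ignoring punctures of order zero, $\cC$ is none of
\[
\cQ(5,-1),\qquad \cQ(4,1,-1),\qquad \cQ^{\irr}(9,-1),\qquad \cQ^{\irr}(6,3,-1).
\]
Then $\cR\cap\cC$ has measure zero, and it is a possibly empty union of loci of covers of genus zero strata.
\end{thm}

The irregular components $\cQ^{\irr}$ in this list are the ones called unmergeable in \cite{AANZ}. That paper also excludes $\cQ(2,2,1,-1)$, which needs no special treatment here. We do not settle the other four cases or the ornithorynque.

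Following \cite{Mar} and \cite{AANZ}, we collapse cylinders until an unmarked odd zero runs into another odd singularity. The idea that the resulting family fails to be analytic at the collision comes from \cite[Section 3]{AANZ}. The simplifications are these.
\begin{enumerate}
\item The derivative of a retraction is the quadratic differential itself. A retraction would therefore give an equation that makes the collapsing path part of an analytic curve, and monodromy forbids this. This argument replaces the multiscale compactification, the log periods and the overcollapse used in \cite{AANZ}.
\item The argument asks very little of the path. One is obtained by inserting an edge in a one-cylinder surface. This replaces the constructions of cylindrically stable surfaces in \cite[Section 5]{AANZ}.
\item If one surface in $\cR$ has a saddle connection between two poles, then $\cR$ contains its whole component. This settles genus zero at once and reduces genus one to a count of degrees. Neither case now needs the classification of geminal subvarieties \cite{AW22}, induction on their boundaries, or the Eskin--Kontsevich--Zorich formula.
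\end{enumerate}
Like \cite{AANZ}, we rely on the criterion of Gekhtman--Markovic and the theorems of Eskin--Mirzakhani--Mohammadi and Smillie--Weiss. In positive genus we also use the known list of components of strata, and the final clause of Theorem \ref{T:Generic} is deduced from \cite{AW22}, as it is in \cite{AANZ}. No result of \cite{AANZ} is used.

\subsection*{Organization}
Section \ref{S:Prelims} collects the facts about $\cR$ that we need. Section \ref{S:Proof} proves Theorem \ref{T:Generic}, assuming the existence of a suitable one-cylinder surface. Section \ref{S:Low} treats genus zero and one, and Section \ref{S:Split} supplies the surface.

\section{Preliminaries}\label{S:Prelims}

The \emph{singularities} of $(X,q)$ are its zeros and its punctures. Cylinders are open, maximal, and free of singularities. No differential below is the square of an Abelian differential. We write $(\hat X,\omega)$ for the holonomy double cover and $\hat\Sigma$ for the preimage of the singularities. Period coordinates on a stratum are given by the class of $\omega$ in the anti-invariant cohomology $H^1_-(\hat X,\hat\Sigma;\bC)$. A \emph{real deformation} adds a real class to $[\omega]$. A small real deformation of a horizontally periodic surface is horizontally periodic, with cylinders of the same heights glued in the same pattern.

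Suppose that $q$ is horizontally periodic, with cylinders of areas $\alpha_1,\dots,\alpha_k$. For $\lambda\in\bH^k$, let $(X(\lambda),q(\lambda))$ be the result of applying $x+iy\mapsto x+\lambda_jy$ to the $j$th cylinder, for every $j$.

\begin{thm}[{\cite[Theorem 4.1]{GM}}]\label{T:GM}
If $q\in\cR$, there is a holomorphic map $F\colon\cT_{g,n}\to\bH$ with $F(X(\lambda))=\sum_j\alpha_j\lambda_j$ for all $\lambda\in\bH^k$.
\end{thm}

The disk of $q(\lambda)$ is $\zeta\mapsto X(\operatorname{Re}\lambda+\zeta\operatorname{Im}\lambda)$, and $F$ maps it isomorphically onto $\bH$. In particular every $q(\lambda)$ lies in $\cR$. The following standard consequence of the Schwarz lemma then gives the derivative of $F$ at $X(\lambda)$ in all directions.

\begin{lem}\label{L:Derivative}
If a holomorphic map $F\colon\cT_{g,n}\to\bH$ restricts to an isomorphism on the disk of $(X,q)$, then $dF_X$ is a nonzero multiple of $q$.
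\end{lem}

\begin{proof}
Compose $F$ with a M\"obius map to obtain $\Phi\colon\cT_{g,n}\to\bD$ that takes the value $t$ on the surface with Beltrami coefficient $t\bar q/|q|$. The covector $d\Phi_X$ is a quadratic differential $\phi$ with $\int\phi\,\bar q/|q|=1$. The Schwarz lemma on the disk $t\mapsto t\bar\phi/|\phi|$ gives $\int|\phi|\le1$. So the meromorphic function $\phi/q$ is nonnegative almost everywhere, and is therefore constant.
\end{proof}

The set $\cR$ is closed, and it is invariant under $\GL$ and the mapping class group \cite[Section 2.3]{GM}. In the rest of this section, limits are taken modulo the mapping class group. Let $u_t$ be the horocycle flow, which acts by horizontal shears.

\begin{thm}\label{T:Dynamics}
The following hold in every stratum.
\begin{enumerate}
\item \emph{(Eskin--Mirzakhani--Mohammadi \cite{EM,EMM})} In period coordinates, a closed $\GL$-invariant set is locally a finite union of complex linear subspaces defined over $\bR$.
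\item \emph{(Smillie--Weiss \cite{SW})} The closure in the stratum of any $u_t$-orbit contains a horizontally periodic surface.
\end{enumerate}
\end{thm}

We call the maximal subspaces in (1) \emph{sheets}. By (1), a closed invariant set is analytic. So it either contains a given component of the stratum or meets it in a null set. If it contains all small real deformations of one surface, then one of its sheets has full dimension, and it contains the component of that surface.

The next lemma was observed by Apisa--Wright \cite[Section 1.5]{AW22}, using an argument of Wright \cite{W}.

\begin{lem}\label{L:Free}
If $C$ is a cylinder on $q\in\cR$, then every surface obtained by shearing and stretching $C$ lies in $\cR$.
\end{lem}

\begin{proof}
These surfaces form a half-plane in the line $q+\bC\sigma_C$, where $\sigma_C$ is dual to the lifted core curve of $C$. Since $\cR$ is analytic, it suffices to show that $\sigma_C$ lies in a given sheet $T$ through $q$. Cylinders persist under perturbation, so we may assume that $T$ is the only sheet through $q$, and then that $C$ is horizontal.

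Choose $t_j$ so that $u_{t_j}q$ converges to a horizontally periodic surface $q'$. After passing to a subsequence, all the $u_{t_j}q$ lie on one sheet $T'$ through $q'$, and $C$ converges to a horizontal cylinder $C'$. A generic small real deformation of $q'$ in $T'$ is horizontally periodic and lies on no other sheet. Theorem \ref{T:GM}, applied there, gives $\sigma_{C'}\in T'$. Flowing back from $u_{t_j}q$ gives $\sigma_C\in T$.
\end{proof}

A \emph{one-cylinder surface} is the closure of a single horizontal cylinder. Its horizontal saddle connections, or \emph{edges}, form a ribbon graph whose two boundary circles are the two \emph{sides} of the cylinder. A singularity of order $k$ is a vertex of valence $k+2$, so the leaves of the graph are the poles. An edge is \emph{self-glued} if both of its copies are on the same side. Such an edge exists because $q$ is not a square. The two sides have equal length, so each side has a self-glued edge.

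\begin{lem}\label{L:OneCylinder}
Let $C$ be a cylinder on $q\in\cR$. Then the component of $q$ contains a one-cylinder surface $q'\in\cR$, and some homeomorphism from $q$ to $q'$ matches the singularities, their orders, and the core curves of the two cylinders.
\end{lem}

\begin{proof}
Use $\GL$ to arrange that $C$ is horizontal and that no saddle connection is vertical. For $0<h\le1$, multiply all vertical lengths outside $C$ by $h$. Up to $\GL$ this is a stretch of $C$, so the resulting surface $q_h$ is in $\cR$.

The vertical foliation is minimal. Hence the vertical rays from the singularities, stopped when they reach $C$, cut the complement of $C$ into finitely many rectangles, some possibly of height zero, whose horizontal sides lie on $\partial C$. Every saddle connection of $q_h$ crosses either $C$ or the full width of a rectangle. Its length is thus bounded below independently of $h$, and $q_h$ has a subsequential limit in the stratum as $h\to0$. In the limit $C$ has full area.
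\end{proof}

\section{Proof of Theorem \ref{T:Generic} assuming Theorem \ref{T:Edge}}\label{S:Proof}

Call an edge $s$ of a one-cylinder surface \emph{contractible} if its endpoints are distinct and each side has a self-glued edge other than $s$.

\begin{thm}\label{T:Edge}
Every component $\cC$ as in Theorem \ref{T:Generic} contains a one-cylinder surface with a contractible edge $s$ that joins an unmarked odd zero $z$ to another singularity $w$ of odd order.
\end{thm}

We postpone the proof to Section \ref{S:Split} and turn to the main step.

\begin{prop}\label{P:Obstruction}
A component $\cC$ that contains such a surface is not contained in $\cR$.
\end{prop}

\begin{proof}
Let $m$ and $m'$ be the orders of $z$ and $w$.

\smallskip
\emph{Step 1: A path on which $z$ and $w$ collide.}
Choose lengths $\ell_e>0$ for the edges $e\ne s$, and set $\ell_s=0$, so that the two sides have the same total length $\ell$. Choose integers $y_e$, with $y_s=2$, whose sum along each side is zero. Both choices are possible because we can adjust a self-glued edge on each side.

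For $h\ge0$, replace each side by the broken line in $\bC/\ell\bZ$ with successive edge vectors $\ell_e+ihy_e$. Put the lowest point of the top line at height $1$ and the highest point of the bottom line at height $0$, with horizontal positions independent of $h$. Glue up the region between the lines in the original pattern, and call the result $(X_h,q_h)$. For $h>0$, linear interpolation of the vertices connects $q_h$ to the original surface, so $q_h\in\cC$.

The vertices of $q_1$ have integer heights, so $q_1$ is horizontally periodic. One of its cylinders is the strip between heights $0$ and $1$, and $q_h$ is obtained by multiplying the heights of all the others by $h$. At $h=0$ we have a one-cylinder surface in which $s$ has been contracted. Since $z$ is not a puncture, $q_0$ is still a point of $Q\cT_{g,n}$.

The horizontal measured foliation of $q_h$ is a weighted multicurve that is continuous in $h\ge0$. The vertical one is constant, up to the Whitehead move that contracts $s$. A nonzero point of $Q\cT_{g,n}$ depends continuously on its pair of foliations \cite[Theorem 3.1]{GaM}, so $q_h\to q_0$. Since $q_0$ has just one singularity fewer than $q_h$, exactly one collision takes place: $s$ shrinks to a point $p$.

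Suppose, for a contradiction, that $q_1\in\cR$. Let $F$ be given by Theorem \ref{T:GM}, and regard it as a function on $Q\cT_{g,n}$. Then $F(q_h)$ is affine in $h$. By Lemma \ref{L:Derivative}, $dF_{X_h}$ is a nonzero multiple of $q_h$ for every $h>0$.

\smallskip
\emph{Step 2: Holomorphic functions at the collision.}
Choose disjoint coordinate disks around the singularities of $q_0$, varying holomorphically over a small neighborhood of $q_0$, with the punctures at their centers. Let $B$ be the disk around $p$. Let $\cZ$ be the set of differentials in this neighborhood that have a single singularity in each of the other disks, and whose divisor in $B$ has the form $mz+m'w$. Here we allow $z=w$, and we require $w$ to be the puncture if $B$ contains one. By Weierstrass preparation, $\cZ$ is an analytic set. The power sums $p_k=mz^k+m'w^k$ are holomorphic on $\cZ$, and hence so is
\[
\Delta=(z-w)^2=\frac{(m+m')p_2-p_1^2}{mm'}.
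\]
The part of $\cZ$ where $\Delta\ne0$ is open in the stratum, and it contains $q_h$ for small $h>0$.

Call a relative cycle of $(\hat X,\hat\Sigma)$ \emph{outer} if it avoids the interior of the preimage $\hat B$ of $B$. The surfaces $\hat X\setminus\hat B$ form a topologically trivial family over all of $\cZ$, on which we choose $\omega$ continuously. The periods of outer cycles are holomorphic on $\cZ$. Indeed, near an endpoint $c$ of such a cycle we have $q=(\zeta-c)^kf(\zeta)\,d\zeta^2$, where $c$ and the nonvanishing function $f$ vary holomorphically.

Since $m+m'$ is even, $\partial B$ lifts to a closed outer cycle $\delta$. Since $m$ and $m'$ are odd, $\hat B$ is an annulus whenever $\Delta\ne0$. On $q_h$ the preimage of $s$ is a core curve of this annulus, so $\int_\delta\omega=4ih$ for a suitable orientation of $\delta$. Thus $\eta=\frac1{4i}\int_\delta\omega$ is a holomorphic function on $\cZ$ with $\eta(q_h)=h$.

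If $G$ is either $F$ or the period of an outer cycle, then $G(q_h)=A_G(h)$ for an affine function $A_G$. Define the analytic set
\[
V=\{q\in\cZ:\ G(q)=A_G(\eta(q))\text{ for all such }G\}.
\]
It contains $q_h$ for all small $h\ge0$.

\smallskip
\emph{Step 3: Near $q_h$, the set $V$ is a line.}
Fix a small $h>0$. In period coordinates our path has a constant velocity $v$, and $v(\delta)=4i$. Take a collar of $\partial B$ in $B$ that avoids $s$, and a smooth function $\chi$ on it that equals $0$ near one boundary circle and $1$ near the other. Let $\beta$ be the closed form on $\hat X$ that equals $d\chi$ on one lift of the collar, $-d\chi$ on the other, and zero elsewhere. Let $\sigma$ be its class.

The class $\sigma$ vanishes on outer cycles, and it spans the space of anti-invariant classes that do so. To see this, note that any such class comes from $H^1(\hat B,\partial\hat B\cup\{\hat z,\hat w\})$. This space has dimension three, and its invariant part $H^1(B,\partial B\cup\{z,w\})$ has dimension two.

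The deformation in the direction $\sigma$ is given by the forms $\omega+u\beta$, whose Beltrami coefficients are $u\beta^{0,1}/\omega+O(u^2)$. As $dF_{X_h}$ is a nonzero multiple of $q_h$, the derivative of $F$ in this direction is a nonzero multiple of
\[
\int_{\hat X}\omega\wedge\beta=\pm2\int_\delta\omega\ne0.
\]

Now write a point near $q_h$ as $q_h+tv+\xi$, where $t=\eta-h$. The equations of $V$ that come from periods say that $\xi$ vanishes on outer cycles, that is, $\xi=u\sigma$ for some $u\in\bC$. The one remaining equation is
\[
F(q_h+tv+u\sigma)=A_F(h+t).
\]
When $u=0$ it holds for real $t$, and so for complex $t$. The left side has nonzero $u$-derivative. Hence $V$ coincides near $q_h$ with the line $q_h+\bC v$.

\smallskip
\emph{Step 4: Monodromy.}
The germ of $V$ at $q_0$ has finitely many irreducible components, so one of them contains $q_h$ for a sequence $h\to0$. By Step 3 it is a curve. Let $\varphi\colon(\bD,0)\to(V,q_0)$ be its normalization. The function $\Delta\circ\varphi$ vanishes at $0$ to a finite order $N\ge1$, and after shrinking the disk it has no other zero. Then $\varphi$ maps $\bD\setminus\{0\}$ into the stratum.

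Over this punctured disk, $d[\omega]/d\eta$ is a single-valued meromorphic section of the flat bundle with fiber $H^1_-(\hat X,\hat\Sigma;\bC)$. By Step 3 it equals $v$ on an open set, so it is flat everywhere. Thus $v$ is fixed by the monodromy around $0$.

Along a loop around $0$, the points $z$ and $w$ make $N$ half-turns about each other in $B$, while every other singularity stays in its own disk. A half twist of $B$ lifts to the Dehn twist of the annulus $\hat B$. Since $\sigma$ is dual to $\pm2\delta$, the Picard--Lefschetz formula shows that the monodromy sends $v$ to
\[
v\pm\tfrac N2\,v(\delta)\,\sigma\ne v.
\]
This contradiction shows that $q_1\notin\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Generic}]
By Theorem \ref{T:Edge} and Proposition \ref{P:Obstruction}, $\cR\cap\cC$ is a proper analytic subset of $\cC$, so it has measure zero. Apisa--Wright \cite[Corollary 1.3]{AW22} showed that $\cR\cap\cC$ is always empty, or all of $\cC$, or a union of full loci of covers of genus zero strata. We have excluded the second alternative.
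\end{proof}

\section{Proof of Theorems \ref{T:Zero} and \ref{T:One}: Spheres and tori}\label{S:Low}

The exceptions in Theorem \ref{T:Generic} have genus two or three. So, in genus at most one, no component with an unmarked odd zero is contained in $\cR$. This is all that we use from Section \ref{S:Proof}. We combine it with the following lemma, an easy relative of the nested free cylinder theorem of Apisa--Wright \cite[Theorem 7.2]{AW23}. Poles on opposite sides of a cylinder also play a role in \cite[Proposition 4.1]{AANZ}.

\begin{lem}\label{L:Poles}
If a one-cylinder surface in $\cR$ has a pole on each side, then $\cR$ contains its whole component.
\end{lem}

\begin{proof}
Join the two poles by a saddle connection across the cylinder. The nearby parallel leaves close up around it. They belong to a cylinder whose core curve bounds a disk containing the two poles and no other singularity. By Lemma \ref{L:OneCylinder}, the component contains a one-cylinder surface in $\cR$ whose bottom is a single edge between two poles. In other words, the bottom circle is glued to itself by a reflection $x\mapsto b-x$. Shearing the surface changes $b$ arbitrarily.

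The two copies of any other edge $e$ lie on top, where they are glued by some reflection $x\mapsto c-x$. Shear so that $b=c$. The two strips below the copies of $e$ now form a vertical cylinder. Stretching it rescales $e$, preserves the other top edges, and leaves the bottom glued by a reflection. By Lemma \ref{L:Free}, we can therefore give $b$ and the lengths of the top edges any values without leaving $\cR$. This accounts for all small real deformations of the surface.
\end{proof}

\subsection{Theorem \ref{T:Zero} (genus zero)}

\begin{proof}[Proof of Theorem \ref{T:Zero}]
Suppose that $q\in\cR$ has an unmarked odd zero. By Masur \cite{Mas}, every surface has cylinders in a dense set of directions. So by Lemma \ref{L:OneCylinder} we may assume that $q$ is a one-cylinder surface. The core curve cuts the sphere into two disks, so the edges on each side form a tree. Each tree has a leaf, which is a pole. By Lemma \ref{L:Poles} the whole component lies in $\cR$, a contradiction.
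\end{proof}

\subsection{Theorem \ref{T:One} (genus one)}

Suppose that $(X,q)\in\cR$ has genus one and an unmarked odd zero, and let $\cC$ be its component. Let $P$ be the pillowcase obtained by doubling the unit square. We show that $X$ covers $P$ and then identify the cover. The distribution of singularities over the corners of $P$, and the constancy of the underlying elliptic curve, appear in the proof of \cite[Lemma 4.3]{AANZ}.

\begin{lem}\label{L:Pillow}
After forgetting the punctures of order zero and applying an element of $\GL$, the surface $X$ admits a half-translation cover $\pi\colon X\to P$ that is branched only over the corners $c_1,\dots,c_4$ and has these properties.
\begin{enumerate}
\item For $j=1,2,3$, the only singularity over $c_j$ is one simple zero $z_j$.
\item If a disk in $P$ contains $c_4$ and exactly one other corner, its preimage is a disk.
\end{enumerate}
\end{lem}

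\begin{proof}
We first claim that, on every surface in $\cR\cap\cC$, every core curve bounds a disk containing all the poles. By Lemma \ref{L:OneCylinder} it is enough to consider the core curve of a one-cylinder surface. By Lemma \ref{L:Poles}, at most one side has a pole. The graph of edges has Euler characteristic zero. If it were connected, it would be a cycle with trees attached. The edges of the cycle would appear on both sides, so a self-glued edge on either side would lie in a tree on that side, and both sides would have poles. Hence the core curve separates, and so it bounds a disk. By Gauss--Bonnet the orders in the disk sum to $-2$. The disk thus contains a pole, and therefore all of them.

Now forget the punctures of order zero. The claim remains true. Two parallel core curves bound nested disks. The annulus between them has no poles and total order zero, so it has no singularities. Each direction therefore has at most one cylinder. This applies also to the periodic surfaces provided by Theorem \ref{T:Dynamics}(2). A horizontal cylinder keeps its area in such a limit, so every cylinder on $q$ has full area.

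If $q$ has a horizontal cylinder of height $H$, the vertical components of its saddle connections therefore generate $H\bZ$. Since $q$ has cylinders in two directions, its saddle connection vectors generate a lattice, which we normalize to be $\bZ^2$. Every rational direction is then periodic. It has a single cylinder, whose height is $1$ once the direction is made horizontal by $\mathrm{SL}(2,\bZ)$.

The horizontal and vertical core curves separate, so the coordinates across these two cylinders extend to a continuous map $X\to[0,1]^2$. It sends each square tile isometrically onto $[0,1]^2$, and adjacent tiles with opposite orientations. So it lifts to a cover $\pi\colon X\to P$ that takes singularities to corners. Comparing heights shows that, in each rational direction, the cylinder of $X$ is the full preimage of the cylinder of $P$.

Every simple closed curve in $P$ that separates two corners from the other two is isotopic to a core curve. Its preimage is therefore a single curve bounding a disk that contains all the poles. Any two corners are separated by such a curve, so all the poles lie over one corner $c_4$, and (2) follows. The orders over any two of $c_1,c_2,c_3$ sum to $2$, so over each they sum to $1$. These fibers contain no poles, which gives (1).
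\end{proof}

\begin{lem}\label{L:Three}
The fiber $\pi^{-1}(c_4)$ has at most three points.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_L$ be the points of the fiber, and let $r=\deg\pi$. Identify $P$ with $\bP^1$, hold $c_1,c_2,c_3$ fixed, and move $c_4$. The cover deforms and retains property (2). We get a family of tori over a finite cover $S$ of $\bP^1\setminus\{c_1,c_2,c_3\}$, with disjoint sections $z_1,z_2,z_3,x_1,\dots,x_L$. We will pass freely to further finite covers. Let $\bar S$ be the compactification of $S$.

Consider a cusp of $S$ at which $c_4$ tends to $c_j$. Take a coordinate with $c_j=0$ and write $c_4=t^r$, where $t$ is holomorphic near the cusp. Outside a fixed small disk around $0$ the cover does not change. By (2), over that disk it is the restriction of $\zeta\mapsto t^rf(\zeta/t)$, where $f$ is a fixed monic polynomial of degree $r$ with critical values in $\{0,1\}$. At $t=0$ this map becomes $\zeta^r$, so the family extends over the cusp with a smooth fiber. In the coordinate $\zeta$, the sections $z_j,x_1,\dots,x_L$ are distinct constant multiples of $t$. Any two of them meet at the cusp with multiplicity $\operatorname{ord}t$, and no other pair of sections meets there.

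We now have a smooth family of elliptic curves over the compact curve $\bar S$. Its modular invariant is holomorphic, hence constant, so after a finite cover the family is $\bar S\times E$ with $z_1=0$. The maps $z_2,z_3\colon\bar S\to E$ omit $0$ and are therefore constant. Counting the solutions of $x_i=z_j$ shows that $\deg x_i$ is the sum of $\operatorname{ord}t$ over the cusps above $c_j$. This positive number $N$ is thus independent of both $i$ and $j$. For $i\ne k$, the map $x_i-x_k$ vanishes at the cusps of all three kinds, so it has degree $3N$.

Let $\theta$ be a holomorphic one-form of area one on $E$. The degree of a holomorphic map $x\colon\bar S\to E$ is the squared $L^2$ norm of $x^*\theta$. The forms $\theta_i=x_i^*\theta$ therefore satisfy $\|\theta_i\|^2=N$ and $\|\theta_i-\theta_k\|^2=3N$, so $\operatorname{Re}\langle\theta_i,\theta_k\rangle=-N/2$. Hence
\[
0\le\Big\|\sum_i\theta_i\Big\|^2=\frac{NL(3-L)}2.\qedhere
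\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:One}]
By Lemma \ref{L:Pillow}, the orders over $c_4$ sum to $-3$. By Lemma \ref{L:Three}, this fiber consists of exactly three poles. So $\pi$ has degree three, is unbranched over $c_4$, and is totally branched over the other corners. Three $3$-cycles in $\mathrm{Sym}(3)$ with trivial product are equal, so $\pi$ is cyclic and $X$ is an ornithorynque.
\end{proof}

\section{Proof of Theorem \ref{T:Edge}: Splitting a vertex}\label{S:Split}

Every component of a stratum contains a one-cylinder surface, by \cite{DH} or by the construction in Lemma \ref{L:OneCylinder}. We modify such surfaces by reversing the edge contractions used by Zorich \cite{Z}.

Let $p$ be a vertex of order $k_1+k_2$, where $k_1,k_2\ge-1$. Divide the half-edges at $p$ into consecutive groups of sizes $k_1+1$ and $k_2+1$, and pull the groups apart along a new edge $s$. The ribbon graph still has two boundary circles, and we make their lengths equal by lengthening an old self-glued edge. This \emph{splitting} produces a one-cylinder surface in which a contractible edge joins singularities of orders $k_1$ and $k_2$. When $k_1+k_2=0$, we may take $p$ to be an interior point of an edge.

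Say that a component $\cC$ is \emph{adjacent} to a component $\cC'$ if $\cC'\subseteq\overline{\cC}$ in moduli space. If splitting takes a surface of $\cC'$ into $\cC$, then $\cC$ is adjacent to $\cC'$. Indeed, shrinking $s$ shows that $\overline{\cC}$ contains that surface and all its small real deformations.

In genus zero this already proves Theorem \ref{T:Edge}, since the singularities can be placed anywhere on $\bP^1$, and so every stratum with labeled singularities is nonempty and connected. In general we must check which components splitting reaches. A component is \emph{hyperelliptic} if it consists of double covers of genus zero differentials.

\begin{thm}[Masur--Smillie \cite{MS}, Lanneau \cite{La04,La08}, Chen--M\"oller \cite{CM}]\label{T:Components}
Consider strata in moduli space whose singularities are unlabeled and of nonzero order.
\begin{enumerate}
\item $\cQ(\kappa)$ is nonempty unless $\kappa$ is $\emptyset$, $(1,-1)$, $(4)$ or $(3,1)$.
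\item Suppose that $\kappa$ consists of two blocks, each of the form $(k,k)$ or $(2k)$ for some odd $k$, and that $k\ge3$ in at least one block. Then $\cQ(\kappa)$ has exactly one hyperelliptic component, and it has a nonhyperelliptic component. The covering involution exchanges the points of a block $(k,k)$ and fixes the point of a block $(2k)$.
\item The \emph{sporadic} strata, with $\kappa$ one of
\[
(9,-1),\ (6,3,-1),\ (3^3,-1),\ (12),\ (9,3),\ (6,6),\ (6,3,3),\ (3^4),
\]
have two nonhyperelliptic components. The other strata in \emph{(2)} have one. All remaining nonempty strata are connected.
\item A given component of $\cQ(k_1+k_2,\kappa'')$ has at most one component of $\cQ(k_1,k_2,\kappa'')$ adjacent to it. A given component of $\cQ(4g-4)$ has at most one component of each stratum adjacent to it.
\item Each nonhyperelliptic component of a sporadic stratum is adjacent to a component of $\cQ(8)$ or $\cQ(12)$, except for the irregular components of the first three. The component $\cQ^{\irr}(3^3,-1)$ is adjacent to $\cQ^{\irr}(6,3,-1)$.
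\end{enumerate}
\end{thm}

For (4) and (5), see \cite[Claim A, Section 2.3 and Corollary 2.7]{La08} and \cite{Z}.

\begin{proof}[Proof of Theorem \ref{T:Edge}]
Fix a surface in $\cC$ and an unmarked zero $z$ of odd order $m$. By Boissy \cite[Proposition 4.4]{Bo}, a component stays connected when one singularity of a given order is distinguished. So we may forget the punctures and look for a contractible edge $s$ from any zero of order $m$ to an odd singularity. Once it is found, we follow a path that carries $z$ to this zero, bring the punctures along, and slide those of order zero onto an edge other than $s$.

Write $\kappa=(m,m',\kappa'')$ with $m'$ odd, taking $m'=m$ if $m$ is repeated, and put $\kappa'=(m+m',\kappa'')$. We must show that $\cC$ is reached by splitting a surface in $\cQ(\kappa')$.

\emph{Suppose that $\cQ(\kappa)$ is connected.} We only need $\cQ(\kappa')$ to be nonempty. If $m+m'>0$, this fails only for $\kappa'=(4)$. If $m+m'=0$, then $m=1$ does not occur in $\kappa''$, so it fails only for $\kappa''=\emptyset$ or $(4)$. Since $\cQ(3,1)$ and $\cQ(1,-1)$ are empty, the only failures are $\cQ(5,-1)$ and $\cQ(4,1,-1)$, which are excluded.

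\emph{Suppose that $\kappa$ is as in Theorem \ref{T:Components}(2).} Then $m'=m$, and $\kappa'$ is also as in (2). The hyperelliptic component of $\cQ(\kappa)$ is adjacent to that of $\cQ(\kappa')$: on the quotient sphere, let the zero of order $m$ run into a pole over which the cover is branched. By (4), it is reached by splitting. A limit of double covers of genus zero differentials is again such a cover, so splitting a nonhyperelliptic component of $\cQ(\kappa')$ reaches a nonhyperelliptic component of $\cQ(\kappa)$. This is the only one unless $\kappa$ is sporadic.

\emph{Suppose that $\cC$ is a nonhyperelliptic component of a sporadic stratum.} By (4) and (5), $\cQ^{\irr}(3^3,-1)$ is reached by splitting the zero of order $6$ in $\cQ^{\irr}(6,3,-1)$. Every other component that is not excluded is adjacent to a component $\cC_0$ of $\cQ(4g-4)$. Split a one-cylinder surface in $\cC_0$ repeatedly, first to $\kappa'$ and then to $\kappa$. The result lies in a component adjacent to $\cC_0$, and by (4) this component is $\cC$.
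\end{proof}

\end{document}
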